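\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\SG}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pk}{\operatorname{pk}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}

\title[Hecke-Clifford algebras of classical type at $q=0$]
{Peak sets and the Hecke-Clifford algebras\\ of classical type at $q=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
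Bergeron, Hivert and Thibon classified the simple supermodules of the
Hecke-Clifford algebras of the symmetric groups at $q=0$, and identified their
Grothendieck ring with the peak algebra. We extend the classification to all
classical Weyl groups, for all values of the two extra parameters of type $B$.
We also construct a Frobenius characteristic compatible with induction and
restriction, and compute the decomposition matrices in type $B$. In type $D$
there are simple supermodules which are not accounted for by peak sets. In type
$E$ we obtain a reduction and bounds, but not a classification.
\end{abstract}

\maketitle

\section{Introduction}

Norton \cite{No} showed that the simple modules of the $0$-Hecke algebra of a
finite Coxeter group are indexed by descent sets. In type $A$ their classes form
the Hopf algebra $QSym$ of quasi-symmetric functions \cite{KT}. In types $B$ and
$D$ they form modules and comodules over $QSym$ \cite{Hu}.

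Bergeron, Hivert and Thibon \cite{BHT} found the spin counterpart of this theory
in type $A$. At $q=0$, the simple supermodules of Olshanski's Hecke-Clifford
algebra $HCl_n(q)$ \cite{Ol} are indexed by peak sets, and their classes form
Stembridge's peak algebra \cite{St}. Li \cite{Li} then studied the projective
supermodules, and Searles \cite{Se} constructed large families of supermodules.
In type $B$, Defant and Searles \cite{DS} adjoined Clifford generators to the
$0$-Hecke algebra and related the modules induced from its simple modules to the
type $B$ peak functions. To our knowledge, the simple supermodules at $q=0$ have
not been classified in any type other than $A$.

We do this here in types $B$ and $D$. Our algebras are defined by other
relations than those of \cite{DS}. They are flat degenerations of the
Hecke-Clifford algebras $Cl_n\rtimes\C W$ of Khongsap and Wang \cite{KW},
obtained by imposing the relations of Wang's spin Hecke algebra \cite{Wa} along
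the simple edges of the Coxeter graph. Up to a Clifford factor, they belong to
the family of deformations studied by Etingof and Rains \cite{ER}. The double
edge of type $B$ carries two more parameters $a,b$.

Our main results are the classification (Theorems \ref{thB} and \ref{thD}) and
the Frobenius characteristic (Theorem \ref{thch}). With the Fibonacci numbers
$F_1=F_2=1$, the numbers of simple supermodules are as follows.
\[
\begin{array}{c|c|c|c|c|c}
A_{n-1}\ \text{\cite{BHT}}&B_n&B_n&B_n&B_n&D_n\\
 &a=b=0&a\ne b=0&a=b\ne0&a\ne b,\ ab\ne0&\\ \hline
F_n&F_n&F_{n+1}&2F_{n-1}&3F_{n-1}&3F_{n-1}
\end{array}
\]
For $a\ne b=0$ the characteristic is an isomorphism onto the span of Petersen's
left peak functions \cite{Pe}, and the classification of \cite{BHT} follows from
the case $(a,b)=(1,0)$. A peak set is the same thing as a matching of the Dynkin
diagram of type $A$, so one might expect matchings to index the simple
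supermodules in every simply laced type. This is false: there are two more
supermodules for $D_4$, and they account for the whole discrepancy in type
$D_n$.

Section 2 introduces the algebras, and Section 3 gives their seminormal
representations. The main results are proved in Section 4, by computing the
limit of these representations at $q=0$. Section 5 reduces type $E$ to a finite
problem for $E_6$ and $E_8$, and shows that still other simple supermodules
appear for $E_6$. We do not determine them, and we do not treat the remaining
exceptional types.

\section{Spin Hecke algebras}

Supermodules are finite dimensional over $\C$, and tensor products of
superalgebras are graded. Simple supermodules are counted up to isomorphism and
change of parity. Grothendieck groups are taken with the same convention and
with rational coefficients. We write $\tr_M=\Tr_M/\dim M$ for the normalized
(ordinary) trace. The traces of distinct simple supermodules are linearly
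independent. For odd elements $u,v$ we put $\langle u,v\rangle=(uv+vu)/2$. The
Clifford algebra of a possibly degenerate quadratic form of rank $k$ has a
unique simple supermodule, of dimension $2^{\lceil k/2\rceil}$.

Let $(W,S)$ be a finite Coxeter system whose graph $\Gamma$ is simply laced or
of type $B$, and let $\eps,a,b\in\C$. The superalgebra $H(\Gamma;\eps)$ has odd
generators $R_s$ $(s\in S)$. With $e_{st}=\langle R_s,R_t\rangle$, its relations
are $R_s^2=1$ and
\begin{equation}\label{rel}
\begin{aligned}
e_{st}&=0&&\text{if } m_{st}=2,\\
(2e_{st}+\eps)(R_s-R_t)&=0&&\text{if } m_{st}=3,\\
(e_{st}-a)(e_{st}-b)&=0&&\text{if } m_{st}=4.
\end{aligned}
\end{equation}
The element $e_{st}$ commutes with $R_s$ and $R_t$, and
$R_sR_tR_s=2e_{st}R_s-R_t$. The last two relations can be rewritten as
\begin{align*}
R_sR_tR_s-R_tR_sR_t&=(1-\eps)(R_s-R_t),\\
(R_sR_t)^2+(R_tR_s)^2&=4(a+b)e_{st}-4ab-2.
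\end{align*}
Choose a reduced word for each $w\in W$ and let $R_w$ be the corresponding
product. By the theorem of Matsumoto and Tits, a non-reduced word in the $R_s$
is a combination of shorter words. A reduced word for $w$ equals $\pm R_w$
modulo shorter words, with a sign independent of the parameters. In particular
the $R_w$ span $H(\Gamma;\eps)$.

At the point
\[
o:\qquad \eps=1,\quad a=-b=1/\sqrt2,
\]
the shorter terms in the braid relations vanish. We get the spin group algebra
of $W$, and $Cl_n\otimes H\cong Cl_n\rtimes\C W$ in rank $n$ \cite{KW}. At this
point there is a homomorphism to the Clifford algebra of the reflection
representation, sending $R_s$ to the unit simple root $\alpha_s$.

We number the vertices $1,\dots,n-1$ in type $A_{n-1}$, and $0,1,\dots,n-1$ in
type $B_n$, with $m_{01}=4$. In type $D_n$ they are $1',1,2,\dots,n-1$, with
$1'$ joined to $2$. We put $e_i=e_{i-1,i}$. The following specialization of a
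theorem of Wang shows that $\eps=0$ corresponds to $q=0$.

\begin{proposition}
$HCl_n(0)\cong Cl_n\otimes H(A_{n-1};0)$.
\end{proposition}

\begin{proof}
Normalize the generators of $HCl_n(q)$ by $c_i^2=-1$ and $(T_i-q^2)(T_i+1)=0$.
This gives an algebra which is free of rank $2^nn!$ over $\C[q]$ and has fibre
$HCl_n(0)$ at $q=0$. By \cite[Section 3.2]{Wa}, the elements
$R_i=(c_i-c_{i+1})T_i+(q^2-1)c_{i+1}$ anticommute with all $c_j$, and with $R_j$
for $|i-j|>1$. They also satisfy $R_i^2=1+q^4$ and
\[
R_iR_{i+1}R_i-R_{i+1}R_iR_{i+1}=(1-q^2)^2(R_i-R_{i+1}).
\]
At $q=0$ we obtain a homomorphism $Cl_n\otimes H(A_{n-1};0)\to HCl_n(0)$. It is
onto since $c_i-c_{i+1}$ is invertible, and so bijective by dimension.
\end{proof}

Accordingly, the \emph{$0$-Hecke-Clifford algebra} of type $B_n$ or $D_n$ is
$Cl_n\otimes H(\Gamma;0)$. Tensoring with $Cl_n$ induces a bijection on simple
supermodules, so we work with $H(\Gamma)=H(\Gamma;0)$. In this algebra $e_{st}$
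is idempotent when $m_{st}=3$, because $(R_s-R_t)^2=2-2e_{st}$. Hence
\begin{equation}\label{AB}
H(A_n)\text{ is a quotient of }H(B_n)\text{ for }(a,b)=(1,0).
\end{equation}

Type $D$ is related to another choice of parameters. Let $a=-b=1/\sqrt2$ and put
\begin{equation}\label{DB}
R_{1'}=-R_0R_1R_0=R_1-2e_1R_0\in H(B_n;\eps).
\end{equation}
The automorphism $R_s\mapsto-R_0R_sR_0$ exchanges $R_1$ and $R_{1'}$ and fixes
$R_2,\dots,R_{n-1}$. Also $\langle R_1,R_{1'}\rangle=1-2e_1^2=0$. So
\eqref{DB} defines a homomorphism $H(D_n;\eps)\to H(B_n;\eps)$, whose image $H'$
satisfies $H(B_n;\eps)=H'+H'R_0$.

\section{The seminormal form}

The formulas of this section are modelled on Young's orthogonal form and on the
intertwiners of Jones and Nazarov \cite{JN} and of Wang \cite{Wa}. Suppose that
$\eps ab\neq0$. Put $\alpha=1/a$, $\beta=1/b$ and
\[
g(y)=(1-\eps)y^2+\eps(\alpha+\beta)y-\tfrac12\eps\alpha\beta,\qquad
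F(y,y')=(y-y')^2-g(y)-g(y').
\]
Define $y_k$ for $k\in\mathbb Z$ by
\begin{equation}\label{rec}
y_0=0,\quad y_1=\alpha,\quad y_{-1}=\beta,\qquad
y_{k+1}+y_{k-1}=2y_k/\eps+\alpha+\beta .
\end{equation}
The roots of $F(0,y)$ are $\alpha$ and $\beta$, and those of $F(y_k,y)$ have sum
$y_{k-1}+y_{k+1}$. Since $F$ is symmetric, induction gives $F(y_k,y_{k\pm1})=0$
for all $k$. Assume that the $y_k$ with $|k|<n$ are distinct, and for $k\ne l$
choose $\varphi_{kl}=\varphi_{lk}$ with
\[
\varphi_{kl}^2=F(y_k,y_l)/(y_k-y_l)^2.
\]

Let $\lambda$ be a partition of $n$. The content of a box $u=(i,j)$ is
$\ct(u)=j-i$. For a standard tableau $T$, let $T(i)$ be the box containing $i$,
and $\ct_T(i)$ its content. Let $E_\lambda$ be the space with a basis $v_T$
indexed by the $f_\lambda$ standard tableaux of shape $\lambda$. Let $C_\lambda$
be the Clifford algebra with generators $r$, $\xi_u$ $(u\in\lambda)$ and
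$\tau_1,\dots,\tau_{n-1}$, where
\[
r^2=\tau_i^2=1,\quad \xi_u^2=g(y_{\ct(u)}),\quad
\langle r,\xi_{(1,1)}\rangle=-1,\quad
\langle\tau_i,\tau_{i+1}\rangle=-\tfrac12,
\]
and all other pairs anticommute. Define elements of
$C_\lambda\otimes\End E_\lambda$ by
\[
Y_iv_T=y_{\ct_T(i)}v_T,\qquad \Xi_iv_T=\xi_{T(i)}v_T,\qquad
\Phi_iv_T=\varphi_{\ct_T(i),\ct_T(i+1)}\,\tau_i\,v_{s_iT}.
\]
The last coefficient is zero when $s_iT$ is not standard. Three consecutive
entries of $T$ have distinct contents, so
$D_{ij}=(\Xi_i-\Xi_j)/(Y_i-Y_j)=D_{ji}$ is defined for $1\le|i-j|\le2$.

\begin{lemma}\label{semi}
The formulas $R_0=r$ and $R_i=D_{i,i+1}+\Phi_i$ define a homomorphism
$\rho_\lambda\colon H(B_n;\eps)\to C_\lambda\otimes\End E_\lambda$.
\end{lemma}

\begin{proof}
The definitions give
\[
\Phi_iY_j=Y_{s_i(j)}\Phi_i,\qquad \Phi_i\Xi_j=-\Xi_{s_i(j)}\Phi_i,\qquad
\Phi_i^2=1-D_{i,i+1}^2 .
\]
Hence $R_i^2=1$, and non-adjacent generators anticommute. As $\Phi_1=0$ and
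$Y_1=0$, we have $R_1=(\Xi_2-\Xi_1)/Y_2$. So $e_1=1/Y_2$ is diagonal with
entries in $\{a,b\}$.

For the braid relation write $A=D_{i,i+1}$, $B=D_{i+1,i+2}$, $C=D_{i,i+2}$,
$\Phi=\Phi_i$ and $\Phi'=\Phi_{i+1}$. We have $\Phi\Phi'\Phi=\Phi'\Phi\Phi'$,
since the $\tau_i$ satisfy the braid relation and both sides involve the same
three factors $\varphi_{kl}$. Put $u=Y_i-Y_{i+1}$ and $v=Y_{i+1}-Y_{i+2}$. Then
$C=(uA+vB)/(u+v)$ and $AB+BA=-2g(Y_{i+1})/uv$, so
\begin{align*}
AB+BC+CA&=AB+BA+\frac{uA^2+vB^2}{u+v}\\
&=\frac{v\,g(Y_i)-(u+v)g(Y_{i+1})+u\,g(Y_{i+2})}{uv(u+v)}=1-\eps ,
\end{align*}
this being a second divided difference of $g$. Likewise $BA+AC+CB=1-\eps$.
Substituting $AB=1-\eps-BC-CA$ in $(AB)A$ and $B(AB)$ gives
\[
ABA-BAB+C(A^2-B^2)=(1-\eps)(A-B).
\]
Now
\begin{align*}
R_iR_{i+1}R_i={}&ABA-C(1-A^2)+(AB+CA)\Phi-AC\Phi'\\
&+B\Phi\Phi'+A\Phi'\Phi+\Phi\Phi'\Phi ,
\end{align*}
and $R_{i+1}R_iR_{i+1}$ is obtained by exchanging $A$ with $B$ and $\Phi$ with
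$\Phi'$. The difference is $(1-\eps)(A-B+\Phi-\Phi')$, as required.
\end{proof}

Let $\tr_\lambda$ be the normalized trace of $C_\lambda\otimes E_\lambda$, and
let $\Tr_{\rm reg}$ be the trace of the regular representation.

\begin{proposition}\label{pbw}
In types $A$, $B$ and $D$, the $R_w$ form a basis of $H(\Gamma;\eps)$ for all
values of the parameters. In type $B_n$, each $\tr_\lambda(R_w)$ is a polynomial
in $\eps,a,b$, and
\begin{equation}\label{reg}
\Tr_{\rm reg}=2^n\sum_{\lambda\vdash n}f_\lambda^2\,\tr_\lambda .
\end{equation}
\end{proposition}

The first assertion also follows from \cite{ER}. The second is the one on which
the classification rests.

\begin{proof}
At $o$ we have $g=1$ and $y_k=k\sqrt2$, and $\varphi_{kl}\ne0$ for $|k-l|>1$. So
the $\rho_\lambda$ can be chosen holomorphically near $o$.

At $o$, the vector $r+\xi_{(1,1)}$ lies in the radical of the quadratic form.
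Divide by it, and let $\mathcal A$ be the image of $\bigoplus\rho_\lambda$. Then
$\mathcal A$ contains $\Xi_1=-r$ and $Y_1=0$. It contains all $\Xi_i$ and $Y_i$,
because
\[
R_i\Xi_i=-\Xi_{i+1}R_i,\qquad R_iY_i-Y_{i+1}R_i=\Xi_i-\Xi_{i+1}.
\]
A standard tableau is determined by its contents, so $\mathcal A$ contains the
projection $p_T$ on each $v_T$. If $s_iT$ is standard, the only nonzero entry of
$p_{s_iT}R_ip_T$ is invertible. Hence $\dim p_{T'}\mathcal Ap_T\ge2^n$ whenever
$T$ and $T'$ have the same shape.

Since $2^n\sum f_\lambda^2=|W|$, equality holds throughout. So
$H(B_n;1)\cong\mathcal A$, and $p_T\mathcal Ap_T$ is the Clifford algebra on the
$\xi_u$. Therefore $\mathcal A$ is a product of simple superalgebras of
dimensions $2^nf_\lambda^2$, one for each $\rho_\lambda$.

The images of the $R_w$ stay independent near $o$. So the $R_w$ form a basis of
the algebra defined by \eqref{rel} over $\C[\eps,a,b]$, and hence of all its
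specializations. This covers type $A$ as a parabolic subalgebra, and type $D$
because $H(B_n;\eps)=H'+H'R_0$. By Tits' deformation argument the decomposition
into simple factors persists near $o$, which gives \eqref{reg} there.

In a diagonal entry of $\rho_\lambda(R_w)$, each pair of boxes has been
exchanged an even number of times. So only the $\varphi_{kl}^2$ occur, and
$\tr_\lambda(R_w)$ is a rational function of $\eps,a,b$. As an average of
eigenvalues of $R_w$, it is integral over $\C[\eps,a,b]$. It is therefore a
polynomial, and \eqref{reg} holds everywhere.
\end{proof}

\section{Representation theory at $q=0$}

From now on $\eps=0$, and $n\ge3$ unless otherwise stated. The parameters $a,b$
are arbitrary.

\subsection{Standard supermodules}

Consider pairs of operators $X,\pi$ such that
\[
(X-a)(X-b)=0,\qquad \pi^2=\pi,\qquad \pi X\pi=0 .
\]
We use three of them. For $x\in\{a,b\}$ let $N_x=\C$, with $X=x$ and $\pi=0$.
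Let $N_*=\C^2$, with
\[
X=\begin{pmatrix}0&-ab\\1&a+b\end{pmatrix},\qquad
\pi=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
These two matrices generate $\End N_*$ exactly when $ab\neq0$.

Let $\mathcal C$ be the nondegenerate Clifford algebra on
$r,\eta,\gamma_2,\dots,\gamma_n$, where $r^2=\gamma_j^2=1$, $\eta^2=0$,
$\langle r,\eta\rangle=1$, and all other pairs anticommute. For
$x\in\{a,b,*\}$ and $\Delta\subseteq[3,n-1]$, let
$V_{x,\Delta}=\mathcal C\otimes N_x$, with the action
\begin{equation}\label{std}
\begin{gathered}
R_0=r,\qquad R_1=\gamma_2+X\eta,\qquad R_2=\pi\gamma_2+(1-\pi)\gamma_3,\\
R_i=\begin{cases}\gamma_i&\text{if }i\in\Delta,\\
\gamma_{i+1}&\text{if }i\notin\Delta\end{cases}\qquad(i\ge3).
\end{gathered}
\end{equation}
It is useful to conjugate by $h=1+\frac12X\eta(\gamma_2-\gamma_3)$, whose
inverse is $2-h$. It commutes with $\gamma_j$ for $j\ge4$. Using $\pi X\pi=0$,
one finds
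\begin{equation}\label{conj}
\begin{aligned}
h^{-1}R_0h&=r+X(\gamma_2-\gamma_3)-X^2\eta,&
h^{-1}R_1h&=\gamma_2,\\
h^{-1}R_2h&=R_2+(1-\pi)X(1-\pi)\eta,\quad&
h^{-1}\gamma_3h&=\gamma_3+X\eta .
\end{aligned}
\end{equation}

\begin{lemma}
The formulas \eqref{std} make $V_{x,\Delta}$ an $H(B_n)$-supermodule.
\end{lemma}

\begin{proof}
Clearly $R_i^2=1$, non-adjacent generators anticommute, and $e_1=X$. For
$i\ge3$, on each eigenspace of $\pi$ the operators $R_{i-1}$ and $R_i$ are
either equal or anticommute. So $e_i(R_{i-1}-R_i)=0$. By \eqref{conj}, the same
argument applies to $i=2$ after conjugation by $h$.
\end{proof}

\subsection{The limit of the seminormal form}

Order the integers by $0\prec1\prec-1\prec2\prec-2\prec\cdots$. For a standard
tableau $T$ put
\[
\Delta(T)=\{\,i\in[3,n-1]\ :\ \ct_T(i)\succ\ct_T(i+1)\,\}.
\]
Put $x(T)=a$ if $1,2,3$ lie in the first row, $x(T)=b$ if they lie in the first
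column, and $x(T)=*$ otherwise. Write $V_T=V_{x(T),\Delta(T)}$.

\begin{proposition}\label{limit}
At $\eps=0$ we have $f_\lambda\tr_\lambda=\sum_T\tr_{V_T}$, the sum being over
the standard tableaux of shape $\lambda$.
\end{proposition}

\begin{proof}
On each $R_w$, both sides are polynomial in $a,b$. So we may assume $ab\ne0$ and
$a\ne b$. By \eqref{rec}, for $k\ge1$,
\[
y_k=\alpha(2/\eps)^{k-1}(1+O(\eps)),\qquad
y_{-k}=\beta(2/\eps)^{k-1}(1+O(\eps)).
\]
The $y_k$ are distinct, and Lemma \ref{semi} applies over $\C((\eps^{1/2}))$.

Put $\eta=-\xi_{(1,1)}$, so that $\eta^2=O(\eps)$. For any other box $u$, of
content $k$, write $\xi_u=g(y_k)^{1/2}\gamma_u$. We choose
$g(y_k)^{1/2}=y_k(1+O(\eps))$ for $k\ne0$, and we note that
$g(y_0)^{1/2}=O(\eps^{1/2})$. For $j\geq2$ define the operator $\gamma_j$ by
$\gamma_jv_T=\gamma_{T(j)}v_T$.

For $i\ge2$ let $p_i$ be the limit of $Y_i/(Y_i-Y_{i+1})$. On $v_T$ it equals
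$1$ if $|\ct_T(i)|>|\ct_T(i+1)|$, and $0$ if the opposite inequality holds. In
the remaining case $\ct_T(i)=-\ct_T(i+1)$, and we call $i$ a \emph{tie}. Then
$p_i$ is $\alpha/(\alpha-\beta)$ or $\beta/(\beta-\alpha)$, according as
$\ct_T(i)$ is positive or negative.

In the new generators all coefficients of the $R_i$ are regular at $\eps=0$. In
the limit,
\begin{gather*}
R_0=r,\qquad R_1=\gamma_2+X\eta\quad\text{with }X=1/Y_2,\\
R_i=p_i\gamma_i+(1-p_i)\gamma_{i+1}+\Phi_i,\qquad
\Phi_i^2=2p_i(1-p_i)\qquad(i\ge2),
\end{gather*}
and $\Phi_iv_T=0$ unless $i$ is a tie. The elements $r,\eta,\gamma_j$ satisfy
the relations of $\mathcal C$. Put
\[
\sigma_i=\tfrac12(\gamma_i-\gamma_{i+1})\Phi_i,\qquad \pi_i=p_i+\sigma_i .
\]
Since $\Phi_i\gamma_j=-\gamma_{s_i(j)}\Phi_i$, the even element $\sigma_i$
commutes with $\mathcal C$. Moreover $\sigma_ip_i=(1-p_i)\sigma_i$ and
$\sigma_i^2=p_i(1-p_i)$. It follows that
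\[
\pi_i^2=\pi_i,\qquad R_i=\pi_i\gamma_i+(1-\pi_i)\gamma_{i+1}.
\]

Two ties are never consecutive. The limit therefore splits according to classes
of tableaux, where the class of a tableau with $m$ ties consists of the $2^m$
tableaux obtained by applying some of the corresponding $s_i$. Fix a class. For
each tie $i$, the operator $\sigma_i$ and the sign of $\ct_T(i)$ anticommute and
have nonzero scalar squares. They generate a copy of $\Mat_2(\C)$, in which
$\pi_i$ has rank one. These $m$ algebras commute with each other and with
$\mathcal C$, so the class affords an isotypic supermodule over
$\mathcal C\otimes\Mat_2(\C)^{\otimes m}$.

A tie $i\ge3$ thus splits this supermodule into two halves, on which $\pi_i$ is
$0$ and $1$. Correspondingly, $i$ belongs to exactly one of $\Delta(T)$ and
$\Delta(s_iT)$. For any other $i\geq3$, $\pi_i$ is $1$ or $0$ according as
$i\in\Delta(T)$ or not.

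If $2$ is not a tie, then $|\ct_T(3)|=2$, so $\pi_2=0$ and $X=x(T)$. If $2$ is a
tie, then $X$ lies in the corresponding $\Mat_2(\C)$. We have
$p_2/Y_2+(1-p_2)/Y_3=0$, and hence
\[
\pi_2X\pi_2=\bigl(p_2/Y_2+(1-p_2)/Y_3\bigr)(p_2+\sigma_2)=0 .
\]
If $v$ spans the image of $\pi_2$ in $\C^2$, the basis $v,Xv$ identifies the
pair $(X,\pi_2)$ with $N_*$. So the normalized trace of each class is the
average of the $\tr_{V_T}$ over that class.
\end{proof}

Together with \eqref{reg}, this gives the following.

\begin{corollary}\label{regular}
For all $a,b$, the regular trace of $H(B_n)$ is
$2^n\sum_\lambda f_\lambda\sum_T\tr_{V_T}$. In particular, every simple
supermodule is a composition factor of some $V_{x,\Delta}$.
\end{corollary}

\subsection{Simple supermodules}

Call a set of integers \emph{sparse} if it has no two consecutive elements, and
put $\pk(\Delta)=\{i\in\Delta: i-1\notin\Delta\}$. We say that a simple
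supermodule has \emph{size} $(d,k)$ if the algebra acts on it through
$\Mat_d(\C)\otimes Cl_k$. Its dimension is then $d\,2^{\lceil k/2\rceil}$.

\begin{theorem}\label{thB}
\textup{(i)} Let $ab\ne0$. All composition factors of $V_{x,\Delta}$ are equal
to one simple supermodule $L(x,P)$, which depends only on $x$ and
$P=\pk(\Delta)$. As $x$ runs over the set $\{a,b,*\}$ and $P$ over the sparse
subsets of $[3,n-1]$, each simple $H(B_n)$-supermodule is obtained exactly once.
The sizes are
\[
\begin{array}{ll}
(1,\ n-|P|-[x^2=1])&\text{if }x\in\{a,b\},\\
(2,\ n-|P|-[a^2+b^2=1])&\text{if }x=*,\ 3\notin P,\\
(2,\ n-|P|+1)&\text{if }x=*,\ 3\in P,
\end{array}
\]
where a condition in brackets stands for $1$ if it holds and $0$ otherwise.

\textup{(ii)} Let $b=0$. The simple $H(B_n)$-supermodules $L(P)$ are indexed by
the sparse subsets $P$ of $[1,n-1]$ if $a\ne0$, and of $[2,n-1]$ if $a=0$. Each
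$e_i$ acts on $L(P)$ by a scalar, which is nonzero exactly when $i\in P$. The
size is $(1,\ n-|P|+[1\in P\text{ and }a^2\neq1])$.
\end{theorem}

\begin{proof}
Let $P=\pk(\Delta)$. On $V_{x,\Delta}$ we have $R_3=\gamma_3$ if and only if
$3\in P$. For $i\ge4$ we have $R_{i-1}=R_i$ if and only if $i\in P$. So exactly
$n-3-|P|$ of the $\gamma_j$ with $j\ge4$ occur in \eqref{std}. Up to renaming
them, the generators depend only on $x$ and $P$. We compute the algebra which
they generate.

If $x\in\{a,b\}$, it is the Clifford algebra on these $\gamma_j$ and the three
vectors $r$, $\gamma_2+x\eta$, $\gamma_3$. The form on the span of the latter
has rank $3$ if $x^2\ne1$, and rank $2$ otherwise.

Let $x=*$ and $ab\ne0$. If $3\in P$, the algebra contains $e_1=X$ and
$e_3=1-\pi$, and hence $\End N_*$. So it is the algebra of $2\times2$ matrices
over the algebra generated by the entries of the $R_i$. These entries span the
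same space as $r,\eta,\gamma_2,\gamma_3$ and the $\gamma_j$ above.

If $3\notin P$, put $r'=r+ab\,\eta$ and $\gamma'=\gamma_3+(a+b)\eta$. After
conjugation by $h$, the first three generators are
\begin{equation}\label{star}
R_0=r'+X(\gamma_2-\gamma'),\qquad R_1=\gamma_2,\qquad
R_2=\pi\gamma_2+(1-\pi)\gamma' ,
\end{equation}
and the others are unchanged. Now $e_1=X$ and $e_2=\pi$. So we get the
$2\times2$ matrices over the Clifford algebra on $r',\gamma',\gamma_2$ and the
$\gamma_j$ above. The Gram determinant of $r',\gamma'$ is
$1+2ab-(a+b)^2=1-a^2-b^2$, and $\gamma'^2=1$.

In each case the algebra has a single simple supermodule, of the stated size. On
it, the idempotent $e_i$ $(i\ge3)$ is nonzero exactly when $i\in P$, and $e_2$
is nonzero exactly when $x=*$. If $x\ne*$, then $e_1=x$. Hence the $L(x,P)$ are
distinct, and Corollary \ref{regular} completes the proof of (i).

If $b=0$, the case $x\in\{a,b\}$ is unchanged and gives the sets $P$ in (ii)
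which do not contain $2$. The space $N_*$ now contains $N_a$, and on the
quotient $X=0$ and $\pi=1$. On the corresponding quotient of $V_{*,\Delta}$ we
have $R_0=r$ and $R_1=R_2=\gamma_2$. This gives the sets $P$ which contain $2$.
\end{proof}

For $(a,b)=(1,0)$ and $1\in P$, the element $R_0-R_1$ acts as zero on $L(P)$. So
all the $L(P)$ factor through \eqref{AB}, and we recover the classification of
\cite{BHT}.

More generally, let $\mu$ be a matching of a simply laced graph $\Gamma$, that
is, a set of disjoint edges. Let $R_s=R_t$ for $st\in\mu$, and let all other
pairs of generators anticommute. This defines a simple $H(\Gamma)$-supermodule
$L(\mu)$ of size $(1,|S|-|\mu|)$. In type $A$, a sparse set $P$ corresponds to
the matching with edges $\{p-1,p\}$, $p\in P$.

For $D_4$ there is another construction. Take the Clifford algebra on
$\gamma_2,\gamma_3,u,v$, where $\gamma_j^2=1$, $u^2=v^2=0$,
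$\langle u,v\rangle=-1$, and the other pairs anticommute. Put
\begin{equation}\label{claw}
R_1=\gamma_2,\quad R_{1'}=\gamma_3+u,\quad R_3=\gamma_3+v,\quad
R_2=\pi\gamma_2+(1-\pi)\gamma_3 ,
\end{equation}
where $2\pi-1=\pm(1+uv)$. Given a matching $\mu$ of the path $4,\dots,n-1$,
represent $R_4,\dots,R_{n-1}$ by further orthonormal generators, identified
along $\mu$. Let $L_\pm(\mu)$ be the simple supermodule of the resulting algebra
$Cl_{n-|\mu|}$.

\begin{theorem}\label{thD}
For $n\ge4$, the simple $H(D_n)$-supermodules are the $L(\mu)$, for $\mu$ a
matching of $D_n$, and the $L_+(\mu)$ and $L_-(\mu)$, for $\mu$ a matching of
the path $4,\dots,n-1$. They are pairwise distinct, and their number is
$3F_{n-1}$.
\end{theorem}

\begin{proof}
Take $a=-b=1/\sqrt2$. By Proposition \ref{pbw}, $H(B_n)$ is free of rank $2$
over $H(D_n)$. So every simple supermodule occurs in the restriction of some
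$V_{x,P}$ with $P\subseteq[3,n-1]$ sparse.

For $x=\pm1/\sqrt2$, the generators $R_1$ and $R_{1'}=R_1-2xr$ are orthonormal
vectors, orthogonal to the others. Both signs give $L(\mu)$, where $\mu$
corresponds to $P$.

Let $x=*$ and conjugate by $h$. In \eqref{star} we now have $\gamma'=\gamma_3$
and $r'^2=0$. Also $X^2=\frac12$ and $X\pi=(1-\pi)X$. Put $u=-2Xr'$ and
$v=X\eta$. Then $u^2=v^2=0$ and $\langle u,v\rangle=-1$, and both $u$ and $v$
anticommute with $2\pi-1$ and with the $\gamma_j$. By \eqref{DB} and
\eqref{conj}, $R_1,R_{1'},R_2$ are given by \eqref{claw}, and so is $R_3$ if
$3\in P$. The image of $H(D_n)$ contains $\pi=e_2$. So it contains
\[
\gamma_3=\pi R_{1'}\pi+(1-\pi)R_{1'}(1-\pi),
\]
and hence $u$, as well as $v$ if $3\in P$.

If $3\notin P$, then $u$ generates a nilpotent ideal of the image, and $\pi$ is
central modulo this ideal. We get the two supermodules $L(\mu)$ in which $\mu$
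consists of the edges given by $P$ and one of $\{1,2\}$, $\{1',2\}$.

If $3\in P$, consider $\omega=(2\pi-1)(1+uv)$. The element $1+uv=1-r'\eta$ has
square $1$ and anticommutes with $u$ and $v$. So $\omega$ is an even central
element of the image, with square $1$ and trace $0$. On its two eigenspaces the
image acts through the two Clifford algebras which define $L_+(\mu)$ and
$L_-(\mu)$, where $\mu$ corresponds to $P\setminus\{3\}$. In particular these
are simple $H(D_n)$-supermodules, and $\omega$ distinguishes them.

The other supermodules in the list are distinguished by the action of the
$e_{st}$. Each of the $F_{n-1}$ sets $P$ has contributed three of them.
\end{proof}

\subsection{The Frobenius characteristic}

Let $QSym(W)$ be the rational vector space with basis $M_D$, $D\subseteq S$.
Write its elements as $f=\sum_{K\subseteq S}f_KM_{S\setminus K}$. For
$J\subseteq S$, restriction and induction between $QSym(W)$ and $QSym(W_J)$ are
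given by
\begin{equation}\label{indres}
(\Res_Jf)_K=f_K,\qquad (\Ind_Jf)_K=\sum_d f_{J\cap d^{-1}Kd},
\end{equation}
where $d$ runs over the minimal representatives of $W_K\backslash W/W_J$. These
are the transposes of the usual maps between descent algebras. In type $A$ the
$M_D$ are the monomial quasi-symmetric functions, and \eqref{indres} gives the
coproduct and product of $QSym$. In types $B$ and $D$ it gives the comodule and
module structures over $QSym$ of \cite{Hu}.

The characteristic of \cite{BHT} is defined by restriction to the $0$-Hecke
algebra. We replace this by restriction to the parabolic subalgebras $H_K$,
generated by the $R_s$ with $s\in K$. In type $B$ we assume that $a\ne b$, and
we fix $x\in\{a,b\}$, with $x=0$ if $ab=0$. Let $Cl_K$ be the quotient of $H_K$
in which all $e_{st}$ with $s\ne t$ vanish, except that $e_{01}=x$. It is a
Clifford algebra of dimension $2^{|K|}$.

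\begin{lemma}\label{block}
There is a central idempotent $z_K\in H_K$ such that the quotient map restricts
to an isomorphism $z_KH_K\cong Cl_K$.
\end{lemma}

\begin{proof}
We may assume that $K=S$ is connected. In rank one there is nothing to prove,
and in type $B_2$ we use the central element $e_1$. Let $L$ be the simple
supermodule of $Cl_S$.

In type $B_n$ with $n\geq3$, the proof of Theorem \ref{thB} shows that $L$
occurs in $V_T$ only if $x(T)=x$ and $\Delta(T)=\emptyset$. This forces $T$ to
be the single row (if $x=a$) or the single column (if $x=b$). By Corollary
\ref{regular}, the factors $L$ of the regular representation have total
dimension $2^n=\dim Cl_S$. In type $D_n$, the proof of Theorem \ref{thD} shows
that exactly these two tableaux contribute. Since $H(B_n)$ restricts to two
copies of the regular representation, the total is again $2^n$.

So the kernel $I$ of $H\to Cl_S$ has no factor $L$ as a left module. By reversal
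of words, the same is true on the right. Let $z$ be an even idempotent acting as
$1$ on $L$ and as $0$ on the other simple supermodules. Then $zI=Iz=0$ and
$1-z\in I$, so $z$ is central and $zH\cong Cl_S$. Type $A$ follows by
\eqref{AB}.
\end{proof}

We define the \emph{Frobenius characteristic} of a supermodule $N$ by
\begin{equation}\label{defch}
\ch(N)=\sum_{K\subseteq S}2^{-|K|}\dim(z_KN)\,M_{S\setminus K},
\end{equation}
and we write $\ch_x$ when $x$ has to be shown. For a matching $\mu$, put
\[
\Lambda_\mu=\sum_{D\text{ meets every edge of }\mu}2^{|D|}M_D .
\]
In type $A$, $2\Lambda_P$ is Stembridge's function $\Theta_P$ \cite{St}. In type
$B$, $\Lambda_P$ is Petersen's left peak function \cite{Pe}. In type $D$, for a
matching $\mu$ of the path $4,\dots,n-1$, we also need the function
$\Lambda'_\mu$ obtained from $\Lambda_\mu$ by multiplying the coefficient of
$M_D$ by
\begin{equation}\label{weight}
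1-\tfrac12k_2(k_1+k_{1'}+k_3-k_1k_{1'}k_3),\qquad k_s=[s\notin D].
\end{equation}
Let $\mathcal G^A$, $\mathcal G^B$, $\mathcal G^D$ be the direct sums over $n$
of the Grothendieck groups of the three series. For a simple supermodule put
$\overline{\ch}(L)=2^{|S|}\ch(L)/\dim L$.

\begin{theorem}\label{thch}
The map $\ch$ commutes with parabolic induction and restriction. It identifies
$\mathcal G^A$ with the peak algebra, and on $\mathcal G^B$ and $\mathcal G^D$
it is compatible with the action and the coaction of the peak algebra. Moreover:

\textup{(i)} In type $B$ with $a\ne b=0$, we have
$\overline{\ch}\,L(P)=\Lambda_P$. Thus $\ch$ is an isomorphism from
$\mathcal G^B$ onto the span of the left peak functions.

\textup{(ii)} In type $B$ with $ab\ne0$ and $a\neq b$, the map $(\ch_a,\ch_b)$
is injective. It is given by
\begin{gather*}
\overline{\ch}_a\,L(a,P)=\Lambda_P,\qquad
\overline{\ch}_a\,L(b,P)=\Lambda_{\{1\}\cup P},\\
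\overline{\ch}_a\,L(*,P)=\tfrac12\bigl(\Lambda_{\{1\}\cup P}
+\Lambda_{\{2\}\cup(P\setminus\{3\})}\bigr),
\end{gather*}
and by the same formulas with $a$ and $b$ exchanged.

\textup{(iii)} In type $D$, we have $\overline{\ch}\,L(\mu)=\Lambda_\mu$ and
$\overline{\ch}\,L_\pm(\mu)=\Lambda'_\mu$. The kernel of $\ch$ is spanned by the
differences $[L_+(\mu)]-[L_-(\mu)]$.
\end{theorem}

Formula \eqref{defch} makes sense for $Cl_n\otimes H$-supermodules as well. On
the simple supermodules of $HCl_n(0)$ it gives
$2^{-\lfloor(|P|+1)/2\rfloor}\Theta_P$, which is the characteristic of
\cite{BHT}.

\begin{proof}
Compatibility with restriction and with outer tensor products is clear. Write
$\psi_K(N)=2^{-|K|}\dim z_KN$. For $I\subseteq K$ we have $z_Kz_I=z_K$, and
$Cl_K$ is free of rank $2^{|K|-|I|}$ over $Cl_I$. So
$z_K\Ind_I^KN=Cl_K\otimes_{Cl_I}z_IN$, and
\begin{equation}\label{psi}
\psi_K(\Ind_I^KN)=\psi_I(N).
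\end{equation}

Let $N$ be an $H_J$-supermodule. We use the usual Mackey filtration of
$\Ind_J^SN$, by the $H_K$-submodules
\[
\mathcal F_l=\sum_{\ell(d)\le l}H_KR_d\otimes N,
\]
with $d$ as in \eqref{indres}. By induction on $l$, $\mathcal F_l$ contains
$R\otimes N$ for every word $R$ of length at most $l$. Let $I=J\cap d^{-1}Kd$,
$s\in I$ and $s'=dsd^{-1}$. Then
\[
R_dR_s\equiv(-1)^{\ell(d)}R_{s'}R_d
\]
modulo shorter words, which have length less than $\ell(d)$ by parity. The sign
can be read off at $o$, in the representation $R_s\mapsto\alpha_s$, since
$d(\alpha_s)=\alpha_{s'}$.

The map $R_s\mapsto(-1)^{\ell(d)}R_{s'}$ is an isomorphism
$H_I\to H_{dId^{-1}}$ which sends $z_I$ to $z_{dId^{-1}}$. Let $N^d$ be
$\Res_IN$ transported along it. Then $\mathcal F_l/\mathcal F_{l-1}$ is a
quotient of $\bigoplus_{\ell(d)=l}\Ind_{dId^{-1}}^KN^d$. Adding up dimensions
with Proposition \ref{pbw} shows that all these quotient maps are isomorphisms.
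By \eqref{psi}, $\psi_K(\Ind_J^SN)=\sum_d\psi_{J\cap d^{-1}Kd}(N)$, in agreement
with \eqref{indres}.

We now compute the values. The coefficient of $2^{|D|}M_D$ in
$\overline{\ch}(L)$ is $w_L=\dim z_KL/\dim L$, where $K=S\setminus D$. We write
it as a multilinear polynomial in the $k_s=[s\in K]$. The function $\Lambda_\mu$
corresponds to $w_\mu=\prod_{st\in\mu}(1-k_sk_t)$. When all $e_{st}$ act on $L$
by scalars, $w_L$ is $1$ or $0$ according as $H_K$ acts through $Cl_K$ or not.
This gives all the formulas except those for $L(*,P)$ and $L_\pm(\mu)$. It also
covers the ranks below those of Theorems \ref{thB} and \ref{thD}.

For $L(*,P)$ we may compute with $V_{*,P}$. We claim that
\[
w_L=\tfrac12(1-k_0k_1)\,w_P+\tfrac12(1-k_1k_2)\,w_{P\setminus\{3\}} .
\]
If $2\notin K$, the operator $\pi$ does not occur in the action of $H_K$. The
two terms then come from the eigenspaces $X\ne x$ and $X=x$. Suppose that
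$2\in K$ and $\{0,1\}\not\subseteq K$. Then either $R_1$ is absent, or $R_0$ is
absent and $\eta$ can be set to $0$ without changing the composition factors. So
$X$ does not occur, and the two terms come from $\pi=0$ and $\pi=1$. If
$\{0,1,2\}\subseteq K$, both sides vanish, since the restriction to $H(B_3)$ has
only the factor $L(*,\emptyset)$.

For $L_\pm(\mu)$ it suffices to treat $n=4$. In \eqref{claw}, $u+v$ conjugates
$\pi$ to $1-\pi$, so $e_2=\pi$ has normalized trace $\frac12$. So does
\[
e_3=1-\pi+\tfrac12(1-2\pi)v(\gamma_2-\gamma_3),
\]
whose last term is nilpotent, and similarly $e_{1'2}$. Hence $w_L=\frac12$ when
$K$ is an edge. On a simple $H(A_3)$-supermodule the two idempotents $e_{st}$
are scalars, and at most one of them is nonzero. Hence $w_L=0$ when $K$ contains
two edges. This is \eqref{weight}.

Finally, $w_\mu$ has a unique monomial of highest degree, the product of the
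$k_s$ over the vertices covered by $\mu$. A matching of a tree is determined by
these vertices. The highest monomial for $\Lambda'_\mu$ contains both $k_1$ and
$k_{1'}$, which no matching covers together. So all the $\Lambda_\mu$ and
$\Lambda'_\mu$ are linearly independent. This proves the statement in type $A$,
as well as (i) and (iii).

In (ii), take an element of the kernel. The coefficients of the $\Lambda_P$ with
$1,2\notin P$ in its two images show that it involves no $L(a,P)$ and no
$L(b,P)$. Those of the $\Lambda_{\{1\}\cup P}$ then show that it is zero.
\end{proof}

\subsection{Decomposition matrices}

By the proof of Proposition \ref{pbw}, the simple supermodules $U_\lambda$ of
the generic algebra of type $B_n$ are indexed by the partitions of $n$. They
have dimension $2^{\lceil n/2\rceil}f_\lambda$ and normalized trace
$\tr_\lambda$. Proposition \ref{limit} therefore gives the decomposition numbers
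at $q=0$ for all $a,b$. For $ab\neq0$ they are
\[
[U_\lambda:L(x,P)]=\frac{2^{\lceil n/2\rceil}}{\dim L(x,P)}\
\bigl|\{T\text{ of shape }\lambda:\ x(T)=x,\ \pk\Delta(T)=P\}\bigr| .
\]
This is the counterpart of the formula with shifted tableaux in \cite{BHT}. For
$n=5$ and general $a,b$, the matrix is
\[
\begin{array}{c|ccc|ccc|ccc}
 &a,\emptyset&a,3&a,4&*,\emptyset&*,3&*,4&b,\emptyset&b,3&b,4\\ \hline
5    &1&0&0&0&0&0&0&0&0\\
41   &0&2&2&1&0&0&0&0&0\\
32   &0&2&0&0&1&2&0&0&0\\
311  &0&2&0&1&0&2&0&2&0\\
221  &0&0&0&0&1&2&0&2&0\\
2111 &0&0&0&1&0&0&0&2&2\\
11111&0&0&0&0&0&0&1&0&0
\end{array}
\]

\section{Related results in type $E$}

Let $\Gamma$ be simply laced. Call a simple $H(\Gamma)$-supermodule \emph{full}
if $e_{st}$ acts nontrivially for every edge $st$, and let $c(\Gamma)$ be the
number of full simple supermodules. Imposing $e_{st}=0$ in $H(\Gamma)$ gives the
algebra of the graph without the edge $st$. The algebra of a disconnected graph
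is the tensor product of those of its components. So a simple supermodule
amounts to a partition of $\Gamma$ into connected subgraphs, with a full simple
supermodule on each part.

In these terms, Section 4 says that $c(A_1)=c(A_2)=1$, $c(D_4)=2$, and $c=0$ for
all other graphs $A_n$ and $D_n$. For the remaining graphs we only have the
following.

\begin{proposition}
We have $1\le c(E_6)\le5$, $c(E_7)=0$ and $c(E_8)\le30$.
\end{proposition}

\begin{proof}
\emph{Upper bounds.} Let $L$ be full. For $J\subseteq S$, let $t_J$ be the
normalized trace of $\Res_JL\otimes Cl_{S\setminus J}$, regarded as a
supermodule over $H(\Gamma)$ by deleting the edges not contained in $J$. On a
word which omits $s$ we have $t_J=t_{J\cup\{s\}}$. So the trace
$t_L=\sum_J(-1)^{|S\setminus J|}t_J$ vanishes on all words which omit a letter,
and also on odd words. Since $t_L-\tr_L$ involves no full supermodule, the $t_L$
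are linearly independent.

Call a conjugacy class elliptic if its elements have no eigenvalue $1$. We use
three facts from \cite[Sections 3.1--3.2]{GP}. Every element of $W$ can be
brought to minimal length in its class by moves $w\mapsto sws$ which do not
increase length. Minimal elements of non-elliptic classes omit a letter. Any two
minimal elements of an elliptic class are connected by such moves.

If a trace vanishes on the words shorter than $w$, such a move changes its value
on $R_w$ at most by a sign. By induction on length, a combination of the $t_L$
is therefore determined by one value for each elliptic class of even length.
There are $5$ elliptic classes in $W(E_6)$ and $30$ in $W(E_8)$ \cite{Ca}. In
odd rank, elliptic elements have odd length.

\emph{Lower bound.} By \cite[Theorem 1.1]{ER}, the $R_w$ form a basis of
$H(\Gamma;\eps)$ as soon as this holds for all parabolic subgroups of rank
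three. In $E_6$ these are products of groups of type $A$, so the $R_w$ form a
basis for every $\eps$.

In type $D_4$, the supermodules $L_\pm=L_\pm(\emptyset)$ occur only for
$\lambda=(2,2)$. By Corollary \ref{regular}, each accounts for $16$ dimensions
of the regular representation. As in Lemma \ref{block}, they correspond to
central idempotents $f_\pm$ with $f_\pm H(D_4)\cong\Mat_4(\C)$.

Suppose that $c(E_6)=0$. Then $f_+$ acts nontrivially on only one simple
$H(E_6)$-supermodule, given by $L_+$ and two isolated vertices. The algebra acts
on it through $Cl_6\cong\Mat_8(\C)$, and $f_+$ acts as the identity. So
$f_+H(E_6)f_+$ is an algebra of $8\times8$ matrices over a local algebra, and
its dimension is divisible by $64$. We show that this dimension is $480$, which
is a contradiction.

The $f_\pm$ lift to central idempotents of $H(D_4;\eps)$ over $\C[[\eps]]$.
These are algebraic over $\C(\eps)$, and they can be specialized at $\eps=1$,
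where the algebra is semisimple. The rank of the projection
$y\mapsto f_+yf_+$ does not change. So the dimension is
$16\,\|\Ind\chi_+\|^2$, where $\chi_\pm$ are the two spin characters of $W(D_4)$
contained in $U_{(2,2)}$.

At $o$, the only simple supermodule of dimension $8$ in type $B_4$ is
$U_{(2,2)}$. It is therefore the basic spin supermodule tensored with the
character $\rho$ of degree $2$ of the quotient $\SG_4$. Conjugation by $R_0$
shows that the diagram automorphism $1\leftrightarrow1'$ exchanges $\chi_+$ and
$\chi_-$. This automorphism is induced by $w_0(D_5)w_0(D_4)\in W(E_6)$. Hence
\[
\Ind\chi_+=\Ind\chi_-=\tfrac14\,\theta\cdot\Ind\rho ,
\]
where $\theta$ is the basic spin character of $W(E_6)$ of degree $8$. It
satisfies $|\theta(w)|^2=\det(1+w)$.

The elements of $W(D_4)$ without eigenvalue $-1$ form three classes. In the
notation of \cite{Ca}, the relevant data are
\[
\begin{array}{c|ccccc}
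\text{class}&\text{size in }D_4&\text{size in }E_6&\rho&\Ind\rho&|\theta|^2\\
\hline
\emptyset&1&1&2&540&64\\
A_2&32&240&-1&-36&16\\
D_4(a_1)&12&540&2&12&16
\end{array}
\]
and so
\[
16\,\|\Ind\chi_+\|^2=
\frac{64\cdot540^2+240\cdot16\cdot36^2+540\cdot16\cdot12^2}{51840}=480 .
\qedhere
\]
\end{proof}

The classification for all simply laced Weyl groups thus comes down to finding
the full simple supermodules for $E_6$ and $E_8$. We leave this problem open.

\end{document}
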